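# A short proof that regular-ordered word equations are NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day, Manea and Nowotka proved that satisfiability of regular-ordered word equations is NP-complete, and that in a minimal solution every variable has linear length. We give a short elementary proof of both statements. For hardness, we show that the two-letter equation

$$b^m\,x_0\,a^{k_1}x_1\,a^{k_2}\cdots a^{k_r}x_r\;=\;x_0x_1\cdots x_r\,(ba^s)^m$$

is solvable exactly when $k_1,\dots,k_r$ can be divided into $m$ groups of sum $s$. The length bound comes from counting the vertices and edges of one graph. The only external result used is the strong NP-completeness of 3-Partition.

## 1. The theorem

Let $\Sigma$ be a finite alphabet of *constants* containing two distinct letters $a$ and $b$. A *word equation* $\alpha=\beta$ is a pair of words made of constants and variables. Its length is $n=|\alpha\beta|$.

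A *solution* $h$ replaces each variable by a possibly empty word over $\Sigma$ so that $h(\alpha)=h(\beta)$. This common word is the *solution word*. A solution is *minimal* if its solution word is as short as possible.

A variable is *shared* if it occurs on both sides. An equation is *regular-ordered* if each variable occurs at most once on each side and the shared variables occur in the same order on both sides. Unshared variables are allowed.

**Theorem.** *Satisfiability of regular-ordered word equations is NP-complete. More precisely:*

**(A)** *It is NP-hard even when the two sides contain exactly the same variables and the only constants are $a$ and $b$.*

**(B)** *If a regular-ordered equation has $c$ occurrences of constants in total, then every minimal solution $h$ satisfies $|h(x)|\le c<n$ for every variable $x$ of the equation.*

Membership in NP follows from (B): guess the values of the variables and compare the two sides.

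### Previous results

Robson and Diekert [10] proved NP-hardness for quadratic equations, in which each variable occurs at most twice. Day, Manea and Nowotka [3] proved the theorem above, with four constant letters in (A) and the bound $|h(x)|<n$ in (B).

Their hardness proof passes through two intermediate problems. It reduces 3-Partition to reachability in a programmed rewriting system. It then encodes rewriting sequences as "overlapping" solutions of an equation, which it characterises through periods and conjugates. Finally, it builds a second equation that forces the overlaps. Their length bound rests on a lemma about quadratic equations: in a minimal solution, the chains of equated positions contain no squares, up to a suitable notion of similarity.

Membership in NP has since been extended, by longer arguments, to further classes of quadratic equations [4], to all regular equations [2], and to quadratic equations with a linear side [12]. For hardness, later papers such as [1] and [12] cite [3]. I know of no earlier simplification of either half of its proof.

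### What is new

The contribution is the proof.

* **Hardness is one direct reduction.** One direction counts letters by a residue modulo $m$, and the other writes down a solution. The count applies to every solution, so overlaps need not be forced or analysed. There is no rewriting problem and no marker letter. The reduction uses two letters, which is optimal unless P = NP.
* **The length bound needs no chains or squares.** A graph with $N$ vertices and $S$ edges has at least $N-S$ components. This fact bounds the unshared variables and also the offset between the two occurrences of each shared variable.

Several ingredients are borrowed. The choice of 3-Partition, the use of runs of $a$ as bins, and the view of a solution word as a computation history come from [3]. Packing problems have also been reduced to quadratic equations over free groups [7] and over the lamplighter group [11]. Our count is in the spirit of the latter, since it amounts to evaluating the equation in $\mathbb Z\wr\mathbb Z_m$.

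Deleting a class of equated positions that contains no constant is a standard step [6, 9], and the equation $ux=xv$ is classical [8]. In the special case where all variables are shared, the bound on the offsets is observed in the appendix of the arXiv version of [3].

### Terminology

A solution $h$ factorises its solution word in two ways: with one factor for each symbol of $\alpha$, and with one factor for each symbol of $\beta$. The factor belonging to an occurrence of a variable $x$, at its place in the solution word, is a *copy* of $x$. An unshared variable has one copy. A shared variable has two, one from each side, and they may overlap or coincide.

## 2. Proof of (A)

We use the following problem, which is NP-complete with all numbers written in unary [5, problem SP15].

> **3-Partition.** The input consists of positive integers $m,s,k_1,\dots,k_r$ with $r=3m$, $\sum_i k_i=ms$ and $s/4<k_i<s/2$. Can $\{1,\dots,r\}$ be partitioned into sets $G_1,\dots,G_m$ with $\sum_{i\in G_j}k_i=s$ for every $j$?

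Call such a partition a *packing*. (The bounds on the $k_i$ force each $G_j$ to have three elements. We do not use this.) Given an instance, form the equation

$$b^m\,x_0\,a^{k_1}x_1\,a^{k_2}\cdots a^{k_r}x_r\;=\;x_0x_1\cdots x_r\,(ba^s)^m. \tag{1}$$

Each side contains $x_0,\dots,x_r$ once each and in this order, and the equation can be written down in polynomial time. It remains to show that (1) has a solution if and only if there is a packing.

**A solution gives a packing.** Let $h$ be a solution with solution word $w$. Colour each occurrence of $a$ in $w$ by the number of $b$'s to its left, modulo $m$. Name the colours $1,\dots,m$. We make three observations.

1. *The two copies of each $x_i$ are coloured identically.* They spell the same word, and the numbers of $b$'s preceding them differ by exactly $m$.
2. *Each constant block $a^{k_i}$ of the left side has a single colour*, because it contains no $b$.
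3. *The suffix $(ba^s)^m$ contains exactly $s$ letters of each colour*, because its $m$ blocks $a^s$ receive $m$ consecutive residues.

Let $G_j$ be the set of indices $i$ whose block $a^{k_i}$ has colour $j$. By observation 1, the variables contribute the same number $V_j$ of letters of colour $j$ on each side. Counting the letters of colour $j$ in $w$ along each side of (1) gives

$$V_j+\sum_{i\in G_j}k_i\;=\;V_j+s .$$

So $G_1,\dots,G_m$ is a packing.

**A packing gives a solution.** Start with $W_0=b^m$. For $i=1,\dots,r$, obtain $W_i$ from $W_{i-1}$ by inserting $a^{k_i}$ just after the $j$-th $b$, where $i\in G_j$. Thus there are words $p_i,q_i$ with

$$W_{i-1}=p_iq_i,\qquad W_i=p_i\,a^{k_i}q_i .$$

Every group has sum $s$, so $W_r=(ba^s)^m$. Put

$$h(x_0)=p_1,\qquad h(x_i)=q_ip_{i+1}\quad(0<i<r),\qquad h(x_r)=q_r .$$

The two sides of (1) become

$$W_0\,(p_1a^{k_1}q_1)\cdots(p_ra^{k_r}q_r)\qquad\text{and}\qquad(p_1q_1)\cdots(p_rq_r)\,W_r .$$

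Both equal $W_0W_1\cdots W_r$. ∎

## 3. Proof of (B)

Let $h$ be a minimal solution of $\alpha=\beta$, with solution word $w$. Put

$$N=|w|,\qquad S=\sum_{x\text{ shared}}|h(x)| .$$

On each side, the constants and the unshared variables together contribute exactly $N-S$ letters.

**Step 1: $N-S\le c$.** Form a graph whose vertices are the $N$ positions of $w$. For each shared variable $x$ and each $1\le t\le|h(x)|$, add an edge joining the $t$-th positions of the two copies of $x$. Loops and parallel edges are allowed. The graph has $S$ edges, so it has at least $N-S$ connected components.

At most $c$ positions are occupied by a constant of $\alpha$ or of $\beta$. If $N-S>c$, some component contains no such position. Delete the positions of this component from $w$, and hence from both of its factorisations.

No constant of the equation is deleted. The two copies of a shared variable remain equal, because corresponding positions are adjacent and so are deleted or kept together. Assigning to each variable what remains of its copy therefore gives a shorter solution, a contradiction.

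In particular, $|h(x)|\le c$ for every unshared variable $x$.

**Step 2: shared variables.** Let $x$ be shared, and write $\alpha=\alpha_1x\alpha_2$ and $\beta=\beta_1x\beta_2$. Since the equation is ordered, $\alpha_1$ and $\beta_1$ contain the same shared variables. By Step 1, their other symbols contribute between $0$ and $c$ letters to each of $h(\alpha_1)$ and $h(\beta_1)$. So the lengths of these two prefixes of $w$ differ by at most $c$. Exchanging the sides if necessary, we have

$$h(\alpha_1)=h(\beta_1)\,u,\qquad h(\beta_2)=v\,h(\alpha_2)$$

for some words $u,v$ with $|u|=|v|\le c$.

Keep the values of all other variables fixed. Since $x$ occurs nowhere else, cancelling the prefix $h(\beta_1)$ and the suffix $h(\alpha_2)$ turns the equation into

$$ux=xv. \tag{2}$$

By minimality, $h(x)$ is a shortest word satisfying (2). Suppose that $|h(x)|>|u|$.

* If $u$ is empty, then so is $v$, and the empty word is a shorter solution of (2).
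* If $u$ is nonempty, then (2) shows that $h(x)=uz$ for some word $z$. From $uuz=uzv$ we get $uz=zv$, so $z$ is a shorter solution of (2).

Both cases are impossible, so $|h(x)|\le|u|\le c$.

Finally, $c<n$ whenever the equation contains a variable. This proves (B) and the theorem. ∎

## 4. Sharpness

These remarks are not needed for the proof.

**Two letters are needed in (A), unless P = NP.** Suppose that $a$ is the only constant in a regular-ordered equation. Then the equation is solvable if and only if the two sides have equally many constants, or the side with fewer constants has an unshared variable. Necessity follows by comparing lengths. For sufficiency, assign the missing $a$'s, if any, to that variable and the empty word to all others. This condition can be checked in polynomial time.

**The bound in (B) has the right order.** By (B), a minimal solution word has length $O(n^2)$. The regular-ordered equation

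$$a^tb\;x_1b\,x_2b\cdots x_tb\;=\;x_1b\,x_2b\cdots x_tb\;a^tb$$

has length $n=6t+2$ and is solved by $x_1=\dots=x_t=a^t$. In any solution, the word $Y=h(x_1b\cdots x_tb)$ commutes with $a^tb$. Commuting words are powers of a common word [8], and $a^tb$ is not a proper power, so $Y$ is a power of $a^tb$. Since $Y$ contains at least $t$ letters $b$, we get $|Y|\ge t(t+1)=\Omega(n^2)$.
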